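# The sharp resolvent dichotomy on warped products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christianson showed that the cutoff resolvent on an asymptotically Euclidean warped product is either $O(\lambda^\epsilon)$ for every $\epsilon>0$ or grows faster than any polynomial along a sequence. He assumed a 0-Gevrey condition and a trapped set with finitely many components. We remove both assumptions, allow several warping functions, and find the optimal bound in the first alternative. It is $\lambda^{2/(N+1)}$ for $C^N$ metrics, $\lambda^{o(1)}$ for smooth metrics, and $(\log\lambda)^{\sigma+1}$ for Gevrey metrics of order $\sigma>1$. In the second alternative the growth is exponential. We also find the exact growth rates for the standard infinitely degenerate necks.

## 1. Introduction

### 1.1. Setting

Let $(Y_i,g_i)$, $1\le i\le m$, be closed Riemannian manifolds of dimensions $d_i\ge1$, and let
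$$X=I\times Y_1\times\dots\times Y_m,\qquad g=dx^2+\sum_i A_i(x)^2g_i .$$
Either $I=\mathbb R$ (two ends), or $I=(0,\infty)$ and $A_i(x)=x$ near $0$ (one end). In the second case we use the Friedrichs Laplacian. The $A_i$ are positive and $C^2$, and for large $|x|$ they satisfy
$$C^{-1}|x|\le A_i\le C|x|,\qquad |A_i'|+|xA_i''|\le C .$$
For $m=1$ this includes all the manifolds considered in [C]. We study
$$M_r(\lambda)=\big\|\mathbf 1_{|x|\le r}\,(-\Delta-(\lambda+i0)^2)^{-1}\,\mathbf 1_{|x|\le r}\big\|_{L^2(X)\to L^2(X)}$$
as $\lambda\to+\infty$. By complex conjugation, the sign of $i0$ is irrelevant.

### 1.2. Previous results

For $m=1$, Christianson–Wunsch [CW] and Christianson–Metcalfe [CMe] obtained the sharp rate $\lambda^{-4/(j+2)}$ for unstable and inflection-type critical points of finite order $j\ge3$.

The best general result we know is Christianson's dichotomy [C, Theorem 1]. It assumes that $m=1$, that the metric is 0-Gevrey, and that the trapped set has finitely many components. It concludes that either $M_r(\lambda)=O(\lambda^\epsilon)$ for all $r,\epsilon>0$, or the growth is superpolynomial along a sequence. For analytic metrics the first alternative improves to $O(\lambda^{-\delta})$. Whether the $\epsilon$-loss in the underlying estimates is necessary is left open in [C, §3.4].

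Later work treats special families. Christianson–Muckerman [CMu] consider a class with infinitely many trapped components. Christianson–Nowak [CN] consider one-ended multi-warped products with inflection-transmission trapping. Christiansen–Datchev [CD] prove $O(1)$ bounds for mildly trapping manifolds with infinite cylindrical ends.

For smooth metrics with suitable ends, the growth is at most exponential [B, CV]. Exponential lower bounds caused by wells are well known; see for example [DDZ].

### 1.3. New results

For $\theta_i\ge0$ with $\sum\theta_i=1$, put $V_\theta=\sum\theta_iA_i^{-2}$. We say that a function $V$ **has a well** if $V(y_2)<\min(V(y_1),V(y_3))$ for some $y_1<y_2<y_3$. We write $A\in G^\sigma$ if $|A^{(j)}|\le C^{j+1}j!^\sigma$ on each compact set.

**Theorem 1 (dichotomy).**

**(a)** *Suppose that no $V_\theta$ has a well. For every $r>0$ there are a compact interval $\Omega\subset I$ and constants $C,\lambda_0$ such that*
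$$M_r(\lambda)\le C\Big(N^2+N(\lambda^2D_N)^{\frac1{N+1}}\Big),\qquad D_N=\max_i\|(A_i^{-2})^{(N)}\|_{L^1(\Omega)},\tag{1.1}$$
*for all $\lambda\ge\lambda_0$ and all integers $N\ge2$ for which the $A_i$ are $C^N$. In particular,*
$$M_r(\lambda)=\begin{cases}O(\lambda^{2/(N+1)})&\text{if all }A_i\in C^N,\\ O(\lambda^\epsilon)\text{ for every }\epsilon>0&\text{if all }A_i\in C^\infty,\\ O((\log\lambda)^{\sigma+1})&\text{if all }A_i\in G^\sigma.\end{cases}$$

**(b)** *Suppose that some $V_\theta$ has a well. Then $M_r(\lambda_j)\ge e^{c\lambda_j}$ for some $r,c>0$ and some sequence $\lambda_j\to\infty$.*

The Gevrey bound follows from (1.1) with $N=\lceil\log\lambda\rceil$. Part (a) makes no further assumption on the critical set, which may be, for example, a Cantor set of positive measure. Part (b) is a standard Agmon argument, included to complete the dichotomy.

All three bounds in (a) are optimal, even with a single critical point.

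**Theorem 2 (optimality).** *Let $m=1$ and $I=\mathbb R$, and fix any $Y_1$. Consider a class $\mathcal C$ and a positive function $\omega$ of one of the following types:*

1. *$\mathcal C=C^N$ with $N\ge2$, and $\omega(\lambda)=o(\lambda^{2/(N+1)})$;*
2. *$\mathcal C=C^\infty$, and $\omega(\lambda)=O(\lambda^\epsilon)$ for every $\epsilon>0$;*
3. *$\mathcal C=G^\sigma$ with $\sigma>1$, and $\omega(\lambda)=o((\log\lambda)^{\sigma+1})$.*

*Then there is an even positive $A\in\mathcal C$, with $A'>0$ on $(0,\infty)$ and $A=|x|$ for $|x|\ge2$, such that*
$$\limsup_{\lambda\to\infty}M_1(\lambda)/\omega(\lambda)=\infty .$$

The next theorem treats the model of an infinitely degenerate profile given in [C].

**Theorem 3 (exact rates).** *Let $m=1$ and $I=\mathbb R$, let $A$ be smooth and even, and put $w=A(0)^{-2}-A^{-2}$. Let $a\ge0$ and $\alpha>0$. Suppose that $w=0$ on $[0,a]$, that $w'>0$ on $(a,\infty)$, and that $w(x)=\exp(-(x-a)^{-\alpha})$ for small $x-a>0$. Then for every $r>a$,*
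$$0<\limsup_{\lambda\to\infty}\frac{M_r(\lambda)}{(\log\lambda)^\beta}<\infty,\qquad \beta=\begin{cases}1+1/\alpha,&a>0,\\ 1-2/\alpha,&a=0.\end{cases}$$

Thus the cutoff resolvent is unbounded for all these cylinders. For the isolated critical point it is unbounded exactly when $\alpha>2$.

In contrast, the *local* lower bounds $h^2$ and $h^2/o(1)$ conjectured in [C, §3.4] do hold for compactly supported functions. In the following statement, $h=1/\mu$.

**Proposition 4.** *Let $m=1$ and $p=A^{d_1}$, and suppose that $V=A^{-2}$ has no well. Let $\Omega\subset I$ be a compact interval. For $\mu\ge1$, $z\in\mathbb R$ and $u\in C_c^2(\operatorname{int}\Omega)$,*
$$\|u\|_{L^2}\le C\,\|-p^{-1}(pu')'+(\mu^2V-z)u\|_{L^2}.$$
*If $V$ is constant on no interval, then $C$ can be replaced by $o(1)$ as $\mu\to\infty$, uniformly in $z$.*

So a local estimate of this kind need not imply a resolvent bound of the same size; compare [C, Appendix A]. Our proofs use neither gluing nor the results of [C].

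### 1.4. Method

A slow wave on a flat part of the potential can be almost totally reflected at the edge of that part, even though the potential decreases there. Smoothness limits this effect. We find a wave number $K$ above which the Liouville–Green approximation has bounded error, in the sense of Olver [O, Chapter 6]. Below $K$ we use a classical Sonin-type monotone energy. The value of $K$ comes from an $L^1$ inequality of Landau–Kolmogorov type, which is effective because the total variation of a monotone function equals its increment.

For Theorem 2 we build potentials that reflect as strongly as their regularity permits. Tuning a coefficient to the oscillation of a solution goes back to Colombini–De Giorgi–Spagnolo [CDS]. The Baire category scheme follows Ghisi–Gobbino [GG].

## 2. One-dimensional estimates

### 2.1. Separation of variables

Fix $r>0$ and put $p=\prod A_i^{d_i}$. A *mode* is a choice of an eigenvalue $\mu_i^2$ of each $-\Delta_{Y_i}$. Write $\mu^2=\sum\mu_i^2$, $\mu_i^2=\mu^2\theta_i$ and $V=V_\theta$. On this mode the Helmholtz equation is
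$$Lu:=-p^{-1}(pu')'-qu=f,\qquad q=\lambda^2-\mu^2V .\tag{2.1}$$
We always take $f$ supported in $\{|x|\le r\}$. We write $\|\cdot\|$ for the norm of $L^2(I,p\,dx)$, and $\|\cdot\|_r$ for the norm over $\{|x|\le r\}$. Constants are independent of the mode and of large $\lambda$.

The function $v=p^{1/2}u$ satisfies
$$-v''+(W-q)v=p^{1/2}f,\qquad W=p^{-1/2}(p^{1/2})''.$$
For $|x|\ge r$, and on all of $I$ in the one-ended case, we have
$$V\asymp x^{-2},\quad |V^{(j)}|\le C|x|^{-2-j}\ \ (j=1,2),\quad |p'/p|\le C|x|^{-1},\quad |W|\le Cx^{-2}.\tag{2.2}$$

A solution is *outgoing* if $v=c_\pm e^{i\lambda|x|}+o(1)$ and $v'=\pm i\lambda v+o(1)$ at each infinite end. With one end, we also require $u$ to lie in the Friedrichs domain near $0$. Multiplying (2.1) by $p\bar u$, integrating and taking imaginary parts gives
$$J:=\lambda\sum|c_\pm|^2\le\|f\|\,\|u\|_r .\tag{2.3}$$
Hence the outgoing solution is unique. It exists by variation of constants, since $W+\mu^2V$ is integrable at infinity. The outgoing resolvent acts on each mode as $f\mapsto u$. Thus $M_r(\lambda)$ is the supremum of $\|u\|_r/\|f\|$ over all modes and all $f$.

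The energy $\mathcal E=|u'|^2+q|u|^2$ satisfies
$$\mathcal E'=q'|u|^2-2(p'/p)|u'|^2-2\operatorname{Re}(f\bar u').\tag{2.4}$$
If $q\ge0$ and $q'\ge0$ on $[x,b]$, Gronwall's inequality therefore gives
$$\mathcal E(x)^{1/2}\le e^{\int_x^b|p'/p|}\Big(\mathcal E(b)^{1/2}+\int_x^b|f|\Big).\tag{2.5}$$

### 2.2. Admissible points

Call $b$ **$B$-admissible** if $q$ is positive and nondecreasing on $[b,\infty)$ and, with $k=q(b)^{1/2}$,
$$\frac{|p'(b)|}{kp(b)}+\sup_{[b,\infty)}\frac{q'}{q^{3/2}}+\int_b^\infty\Big(\frac{|q''|}{q^{3/2}}+\frac{q'^2}{q^{5/2}}+\frac{|W|}{q^{1/2}}\Big)dx\le B.\tag{2.6}$$
We say *admissible* when $B$ is bounded independently of $\lambda$ and the mode.

We will use the following **tail estimate**. Suppose that (2.2) holds on $[y,\infty)$ and that $q\ge\lambda^2/2$ there. Then $\mu\le C\lambda y$, so the contribution of $[y,\infty)$ to (2.6) is $O((\lambda y)^{-1})$.

**Lemma 5.** *Let $b$ be $B$-admissible and let $u$ solve (2.1). Put $\mathcal A_u=q^{1/2}|v|^2+q^{-1/2}|v'|^2$. Then $\mathcal A_u(b)\asymp k^{-1}p(b)\mathcal E(b)$, and for $x,x'\ge b$,*
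$$\mathcal A_u(x)\le C\mathcal A_u(x')+C\Big(\int_b^\infty q^{-1/4}p^{1/2}|f|\Big)^2 .$$
*The constants depend only on $B$.*

*Proof.* The first claim follows from $|p'(b)/p(b)|\le Bk$. For the second, set $t=\int_b^xq^{1/2}$ and $y=q^{1/4}v$. Then
$$y_{tt}+y=\Big(\frac Wq+\frac{q''}{4q^2}-\frac{5q'^2}{16q^3}\Big)y-q^{-3/4}p^{1/2}f .$$
The coefficient in parentheses has $L^1(dt)$ norm at most $B$. Since $y_t=q^{-1/4}v'+\frac14q'q^{-3/2}y$, we have $|y|^2+|y_t|^2\asymp\mathcal A_u$. Apply Gronwall's inequality to $(|y|^2+|y_t|^2)^{1/2}$. ∎

### 2.3. The basic estimate

Assume that no $V_\theta$ has a well. With two ends, $V$ is nondecreasing up to a maximum point and nonincreasing after it. With one end, every $V_\theta$ is nonincreasing, so $p$ is nondecreasing.

Choose $C_1\ge1$ and then $r_1>r$ such that, for all $\theta$,
$$V_\theta\ge2C_1^{-2}\ \text{ for }|x|\le r,\qquad V_\theta\le\tfrac12C_1^{-2}\ \text{ for }|x|\ge r_1 .\tag{2.7}$$

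With two ends, let $F=\{q\le0\}=[x_-,x_+]$. If this set is empty, let $F$ instead consist of a single maximum point $x_-=x_+$ of $V$. With one end and $\mu>0$, let $F=\{q\le0\}=(0,x_+]$. In all these cases $q$ is nonnegative and nondecreasing on $[x_+,\infty)$.

We describe the right side only; the left side is treated by reflection. Given an admissible $b\ge x_+$, put
$$s=b-x_++\frac1k,\qquad \Gamma=ks\ge1,\qquad \tau=\int_{x_+}^r\frac{dx}{\max(k,q^{1/2})},$$
with $\tau=0$ if $x_+\ge r$. With two ends, $s$, $\Gamma$ and $\tau$ denote the larger of their values on the two sides.

**Lemma 6.** *Suppose that on each side $b$ is $B$-admissible and $\int_{x_+}^b|p'/p|\le B$. Let $u$ be outgoing and put $H=\Gamma(\|f\|\|u\|_r+\tau\|f\|^2)$. Then*
$$\int_{\{|x|\le r\}\setminus F}|u|^2p\le C(\tau+s^2)H,\qquad \int_F(|u'|^2+|q||u|^2)p\le CH.\tag{2.8}$$
*If also $|b|\le r_1$ and $k\ge1$ on each side, then*
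$$p|u|^2(x)\le C(s+|x-x_\pm|)H\qquad(x\in F),\tag{2.9}$$
$$\|u\|_r\le C\Gamma\|f\|.\tag{2.10}$$

*Proof.* Let $Z=H/\Gamma$. We have $\mathcal A_u(+\infty)\le2J$. Lemma 5, (2.3) and Cauchy–Schwarz give $\mathcal A_u\le CZ$ on $[b,\infty)$. So $[b,\infty)$ contributes at most $C\tau Z$ to the first integral in (2.8), and $p(b)\mathcal E(b)\le CkZ$.

On $[x_+,b]$ we have $p\asymp p(b)$ and $q\le k^2$. Hence $p(b)(\int_{x_+}^b|f|)^2\le Ck\tau\|f\|^2$, and (2.5) gives $p|u'|^2\le CkZ$ there. Since $p|u|^2(b)\le CZ/k$, integrating $u'$ gives
$$p|u|^2\le CsH,\qquad p|uu'|\le CH\qquad\text{on }[x_+,b].\tag{2.11}$$
This proves the first estimate in (2.8).

For the second, multiply (2.1) by $p\bar u$, integrate over $F$, and bound the boundary terms by (2.11). There is no boundary term at $0$ in the one-ended case, by the Friedrichs condition.

Under the additional hypotheses, either $p\asymp1$ on $F$ (two ends) or $p$ is nondecreasing (one end). In both cases
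$$p|u|^2(x)\le Cp|u|^2(x_\pm)+C|x-x_\pm|\int_F|u'|^2p ,\tag{2.12}$$
with $C=2$ in the one-ended case. This proves (2.9). Finally $s,\tau\le C$, so $\|u\|_r^2\le C\Gamma(\|f\|\|u\|_r+\|f\|^2)$, which implies (2.10). ∎

## 3. Proof of Theorem 1

We first prove (a). With two ends, put $\Omega=[-r_1,r_1]$ and call $\mu\le C_1\lambda$ the *main range*. With one end, fix $0<r_0<r/2$ such that all $A_i=x$ on $(0,2r_0]$. Then put $\Omega=[r_0,r_1]$ and let the main range be $r_0\lambda<\mu\le C_1\lambda$.

In the main range the points $x_\pm$ lie in the interior of $\Omega$, and $q\ge\lambda^2/2$ for $|x|\ge r_1$.

### 3.1. The main range

The key inequality, with parameters $K,n\ge1$, is
$$\Phi(x):=\int_{x_+}^x|q''|\le B_0\Big(K+\frac n{x-x_+}\Big)\big(q(x)+K^2\big),\qquad x_+<x\le r_1.\tag{3.1}$$

**Lemma 7.** *Consider a mode in the main range that satisfies (3.1). Let $\varepsilon>0$. Every $b\in(x_+,r_1]$ with*
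$$q(b)^{1/2}\ge\varepsilon\Big(K+\frac n{b-x_+}\Big)$$
*is $B$-admissible. Here $B$ depends only on $B_0$, $\varepsilon$, $\Omega$, the constants in (2.2), and bounds for $p'/p$ and $W$ on $\Omega$.*

*Proof.* The tail estimate handles $[r_1,\infty)$. The terms involving $p'/p$ and $W$ are bounded because $k\ge\varepsilon$.

On $[b,r_1]$, (3.1) gives $\Phi\le Ckq$. By the mean value theorem,
$$0\le q'(x)\le\frac{q(x)}{x-x_+}+\Phi(x)\le Ckq(x).$$
Thus $q'q^{-3/2}\le C$. Since $\int_b^{r_1}q'q^{-3/2}\le2/k$, we also get $\int_b^{r_1}q'^2q^{-5/2}\le C$. Integration by parts gives
$$\int_b^{r_1}\frac{|q''|}{q^{3/2}}\le\frac{\Phi(r_1)}{q(r_1)^{3/2}}+\frac32\int_b^{r_1}\frac{\Phi q'}{q^{5/2}}\le C.\qquad∎$$

Assume (3.1). Let $b$ be the first point of $(x_+,r_1]$ at which $q^{1/2}=K+n/(x-x_+)$, or let $b=r_1$ if there is no such point. This $b$ is admissible by Lemma 7 or by the tail estimate. Moreover,
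$$k\ge\min(K,\lambda/\sqrt2)\ge1,\qquad k(b-x_+)\le K(b-x_+)+n.\tag{3.2}$$
So if (3.1) holds on each side, (2.10) yields
$$\|u\|_r\le C(K+n)\|f\|,\tag{3.3}$$
with $C$ independent of $K$ and $n$.

**Lemma 8.** *Let $q\in C^N$ with $N\ge2$. In the main range, (3.1) holds with an absolute constant $B_0$ and*
$$n=N^2,\qquad K=1+eN\|q^{(N)}\|_{L^1(\Omega)}^{1/(N+1)} .$$

*Proof.* We use the $L^1$ Markov inequality [HST]. It states that a polynomial $P$ of degree at most $N$ on an interval $Q$ of length $\varrho$ satisfies $\|P'\|_{L^1(Q)}\le C_0N^2\varrho^{-1}\|P\|_{L^1(Q)}$, with $C_0$ absolute.

Let $P$ be the Taylor polynomial of $q'$ of degree $N-2$ at the left endpoint of $Q$. With all norms in $L^1(Q)$, Taylor's formula gives
$$\|q'-P\|\le\frac{\varrho^{N-1}}{(N-1)!}\|q^{(N)}\|,\qquad \|q''-P'\|\le\frac{\varrho^{N-2}}{(N-2)!}\|q^{(N)}\|.$$
Consequently
$$\|q''\|\le\frac{CN^2}{\varrho}\Big(\|q'\|+\frac{\varrho^{N-1}}{(N-1)!}\|q^{(N)}\|\Big).\tag{3.4}$$

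Divide $[x_+,x]$ into $\lceil(x-x_+)K/N^2\rceil$ equal intervals. Their length satisfies $\varrho\le N^2/K$ and $N^2/\varrho\le K+N^2/(x-x_+)$. Sum (3.4) over these intervals. By monotonicity, $\int_{x_+}^x|q'|\le q(x)$. Since $N^{N-1}/(N-1)!\le e^N$, we also have
$$\frac{\varrho^{N-1}}{(N-1)!}\|q^{(N)}\|_{L^1(\Omega)}\le e^NN^{N-1}K^{1-N}\Big(\frac K{eN}\Big)^{N+1}\le K^2 .$$
This proves (3.1). ∎

In the main range $\|q^{(N)}\|_{L^1(\Omega)}\le C_1^2\lambda^2D_N$. So Lemma 8 and (3.3) give the bound (1.1) for these modes. It remains to bound the other modes by a constant.

### 3.2. The modes $\mu>C_1\lambda$

By (2.7), $q\le-C_1^{-2}\mu^2$ for $|x|\le r$. Hence $\{|x|\le r\}\subset F$ and $\tau=0$. Choose $b>x_+$ with $q(b)=\lambda^2/2$. By (2.2), $b\asymp x_+\asymp\mu/\lambda$. Therefore $\int_{x_+}^b|p'/p|\le C$ and $\Gamma\le C\mu$, and $b$ is admissible by the tail estimate. Now (2.8) gives $\mu^2\|u\|_r^2\le C\mu\|f\|\|u\|_r$, so
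$$\|u\|_r\le C\lambda^{-1}\|f\|.\tag{3.5}$$

### 3.3. One end and $\mu\le r_0\lambda$

First let $\mu>0$. Such $\mu$ are bounded below by a positive constant. We have $x_+=\mu/\lambda\le r_0$. Take $b=x_+(1+\mu^{-2/3})^{1/2}$. Then $b\le Cx_+$, and $b\le2r_0$ for large $\lambda$. The tail estimate applies on $[2r_0,\infty)$.

On $[b,2r_0]$, put $t=x/x_+$. Then $q=\lambda^2(1-t^{-2})$ and
$$\frac{q'}{q^{3/2}}=\frac{2}{\mu(t^2-1)^{3/2}}\le2,\qquad \frac{|q''|}{q^{3/2}}+\frac32\frac{q'^2}{q^{5/2}}=-\Big(\frac{q'}{q^{3/2}}\Big)',$$
$$\int_b^{2r_0}\frac{|W|}{q^{1/2}}\le\frac C\mu\int_1^\infty\frac{dt}{t\sqrt{t^2-1}}\le C .$$
Also $kb=\mu^{2/3}\ge c$, so $b$ is admissible. We have $k=\lambda(1+\mu^{2/3})^{-1/2}\ge1$ and $k(b-x_+)\le1$. Thus $\Gamma\le2$, and (2.10) gives $\|u\|_r\le C\|f\|$.

If $\mu=0$, set $x_+=b=1/(2\lambda)$ and $F=(0,x_+]$. Then $b$ is admissible by the tail estimate, $s=1/\lambda$, and $\Gamma=1$. The proof of Lemma 6 applies, except that integration over $F$ produces the additional term $\lambda^2\int_F|u|^2p$. By (2.11) and (2.12), this term is at most $CH+\frac14\int_F|u'|^2p$. The last integral is absorbed, and again $\|u\|_r\le C\|f\|$. This proves (a).

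### 3.4. Proof of (b)

Suppose $V_{\theta^0}$ has a well at $y_1<y_2<y_3$. Weyl's law provides eigenvalues $\mu_i^2=\theta_i^0T+o(T)$ as $T\to\infty$. So there is a sequence of modes with $\mu\to\infty$ and $\theta\to\theta^0$.

Let $\lambda^2$ be the lowest Dirichlet eigenvalue of $-p^{-1}\partial_xp\,\partial_x+\mu^2V_\theta$ on $[y_1,y_3]$, with normalized real eigenfunction $\phi$. By the variational principle, $\lambda^2/\mu^2\to\min_{[y_1,y_3]}V_{\theta^0}>0$. Hence there are $c,\delta>0$ such that, for large $\mu$, we have $q\le-2c^2\mu^2$ within $2\delta$ of the endpoints.

For $\Psi=c\mu\operatorname{dist}(x,[y_1+2\delta,y_3-2\delta])$, Agmon's identity reads
$$\int_{y_1}^{y_3}\Big(|(e^\Psi\phi)'|^2-(q+\Psi'^2)e^{2\Psi}\phi^2\Big)p=0 .$$
It shows that $\phi$ and $\phi'$ are $O(\mu e^{-c\delta\mu})$ in $L^2$ within $\delta$ of the endpoints.

Choose $\zeta\in C_c^\infty(y_1,y_3)$ equal to $1$ on $[y_1+\delta,y_3-\delta]$. Then $\zeta\phi$ is outgoing, $\|\zeta\phi\|\to1$, and $\|L(\zeta\phi)\|=O(\mu e^{-c\delta\mu})$. Since $\lambda\asymp\mu$, (b) follows. ∎

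## 4. Two lemmas for lower bounds

In this section $m=1$, $I=\mathbb R$, and $V$ is even and nonincreasing on $[0,\infty)$. So $p$ is nondecreasing on $[0,\infty)$. In all our applications $q>0$ everywhere. The mode is then in the main range, and we take $x_\pm=0$.

**Lemma 9.** *Let $\phi\ne0$ be a real even solution of $L\phi=0$, and let $b\in(0,r]$ be $B$-admissible. Then*
$$M_r(\lambda)\ge c_B\,\frac{k\int_0^b\phi^2p}{p(b)\big(\phi'(b)^2+k^2\phi(b)^2\big)} .$$

*Proof.* Let $u$ be the outgoing solution with $f=\phi\mathbf 1_{[-b,b]}$. For $T>b$, Green's formula gives
$$\|f\|^2=\big[p(u\phi'-u'\phi)\big]_{-T}^T .$$
By Cauchy–Schwarz, $|p(u\phi'-u'\phi)|\le(\mathcal A_u\mathcal A_\phi)^{1/2}$. Lemma 5 gives $\mathcal A_\phi(\pm T)\le C\mathcal A_\phi(b)$. By (2.3), $\mathcal A_u(\pm\infty)\le2M_r(\lambda)\|f\|^2$. Letting $T\to\infty$, we obtain $\|f\|^2\le CM_r(\lambda)\mathcal A_\phi(b)$. The first claim of Lemma 5 finishes the proof. ∎

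**Lemma 10.** *Fix a mode and put $q_0=\mu^2(V(0)-V)$. Suppose that $0<b\le r$, that $p(b)\le2p(0)$, and that*
$$\int_0^b(b-x)q_0(x)\,dx\le\tfrac14 .$$
*Then there is $E\in(0,5b^{-2}]$ with the following property. If $b$ is $B$-admissible for $\lambda^2=\mu^2V(0)+E$, then*
$$M_r(\lambda)\ge c_B\,b^3q_0(b)^{1/2}.$$

*Proof.* Let $E$ be the minimum of $\int_0^b(\phi'^2-q_0\phi^2)p$ over real $\phi\in H^1(0,b)$ with $\phi(b)=0$ and $\int_0^b\phi^2p=1$. Since $\phi(x)^2\le(b-x)\int_0^b\phi'^2$, we have $\int q_0\phi^2p\le\frac12\int\phi'^2p$. So $E>0$. Testing with $\cos(\pi x/2b)$ gives $E\le5b^{-2}$.

The positive minimizer $\phi$ satisfies $\phi'(0)=0$. It extends to an even solution of $L\phi=0$ with $q=E+q_0$. On $[0,b]$ the function $-p\phi'$ increases to $\xi:=-p(b)\phi'(b)$. As $p$ is nondecreasing, it follows that $p(x)\phi(x)\le\xi\,(b-x)$. Therefore
$$\xi=\int_0^b(E+q_0)p\phi\le E\,(b\,p(b))^{1/2}+\frac\xi4 .$$
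Hence $p(b)\phi'(b)^2\le Cb^{-3}$. Apply Lemma 9, using $\phi(b)=0$ and $k\ge q_0(b)^{1/2}$. ∎

## 5. Proof of Theorem 2

### 5.1. Reduction by Baire category

Take $r=1$. Choose a smooth $\chi\in\mathcal C$ that vanishes on $(-\infty,1]$, is positive on $(1,\infty)$, and equals $1$ on $[2,\infty)$. Put $V_*(x)=\int_{|x|}^\infty2y^{-3}\chi(y)\,dy$.

Let $\mathcal F$ be the following complete space of functions on $\mathbb R$ supported in $[0,2]$. In case 1 it consists of the $C^{N-1}$ functions, and in case 2 of the $C^\infty$ functions. In case 3 it consists of the functions with finite norm
$$\|\gamma\|_\sigma=\sup_{j\ge0}\,2^{-j}j!^{-\sigma}\|\gamma^{(j)}\|_\infty .$$
Note that cutoff functions of any Gevrey order in $(1,\sigma)$ satisfy $|\zeta^{(j)}|\le Cj!^\sigma$.

Let $\mathcal K_0$ be the set of smooth nonnegative $\gamma\in\mathcal F$ that vanish near $0$, and let $\mathcal K$ be its closure. For $\gamma\in\mathcal K$ put
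$$V_\gamma(x)=V_*(x)+\int_{|x|}^\infty\gamma,\qquad A_\gamma=V_\gamma^{-1/2}\in\mathcal C .$$
Write $M(\lambda;\gamma)$ for the corresponding $M_1(\lambda)$.

**Claim.** *Let $\gamma_0\in\mathcal K_0$, and let $U$ be a neighbourhood of $\gamma_0$ in $\mathcal K$. There are $\gamma_l\in U$ and $\lambda_l\to\infty$ with $M(\lambda_l;\gamma_l)/\omega(\lambda_l)\to\infty$.*

Assume the Claim. For a fixed $\lambda$ and a fixed mode, the Green function is built from two solutions whose Cauchy data at $\pm2$ do not depend on $\gamma$. It therefore depends continuously on $\gamma$. Taking the supremum over modes, we see that $M(\lambda;\cdot)$ is lower semicontinuous. So the sets
$$\{\gamma\in\mathcal K: M(\lambda;\gamma)\le j\,\omega(\lambda)\text{ for all }\lambda\ge j\},\qquad j\in\mathbb N,$$
are closed. By the Claim they have empty interior. The sets $\{\gamma\in\mathcal K:\gamma>0\text{ on }[1/j,1]\}$ are open, and they are dense because we may add a small bump function.

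By Baire's theorem, some $\gamma$ lies in none of the former sets and in all of the latter. Then $A_\gamma$ has the required properties.

To prove the Claim, fix $\delta\in(0,1)$ with $\gamma_0=0$ on $[0,\delta]$. Let $\mu\to\infty$ through the modes. The potentials constructed below are bounded in $C^2$, are at least $V_*$, and equal $V_*$ for $|x|\ge2$. Hence $C_1$, $r_1$ and the constants in Lemma 7 can be chosen independently of $\mu$. Constants may depend on $\gamma_0$, $\delta$ and $U$.

### 5.2. Cases 1 and 2: a staircase

The set $U$ contains all $\gamma\in\mathcal K_0$ that are sufficiently close to $\gamma_0$ in $C^{N-1}$. In case 2, this holds for some $N\ge2$ depending on $U$.

Fix $0\le\psi\in C_c^\infty(0,1)$ with $\int\psi=1$, and fix $\eta>0$ with $\eta+2\pi\sqrt\eta<\delta/2$. Put
$$\kappa=c_0\mu^{2/(N+1)},\qquad j_*=\lfloor\eta\kappa\rfloor,\qquad \gamma=\gamma_0+\frac{\kappa^2}{\mu^2}\sum_{j=1}^{j_*}\psi(\kappa(x-x_j)).$$
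The points $x_j$ will be chosen so that the intervals $(x_j,x_j+1/\kappa)$ are disjoint and lie in $(\delta/2,\delta)$. Then $\|\gamma-\gamma_0\|_{C^{N-1}}\le Cc_0^{N+1}$, so $\gamma\in U$ for a small fixed $c_0>0$.

The value $V_\gamma(0)=V_{\gamma_0}(0)+j_*\kappa/\mu^2$ does not depend on the $x_j$. Set $\lambda^2=\mu^2V_\gamma(0)+(\pi/\delta)^2$. On $[0,\delta]$, the function $q$ starts at $(\pi/\delta)^2$ and rises by $\kappa$ at each step. Between steps, $p$ and $q$ are constant. Their values up to any point depend only on the steps to the left of that point, so we may choose the $x_j$ inductively.

Let $\phi$ solve $L\phi=0$ with $\phi(0)=1$ and $\phi'(0)=0$. Before the first step, $\phi=\cos(\pi x/\delta)$. Take $x_1=\delta/2$, which is a zero of $\phi$. Given $x_1,\dots,x_j$, continue $\phi$ past $x_j+1/\kappa$ with constant coefficients, and let $x_{j+1}$ be its first zero in $[x_j+1/\kappa,\infty)$. There $q\ge j\kappa$, so $x_{j+1}-x_j\le1/\kappa+\pi(j\kappa)^{-1/2}$. Hence
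$$b:=x_{j_*}+1/\kappa\le\delta/2+\eta+2\pi\sqrt\eta<\delta ,$$
as required.

Let $\mathcal E=\phi'^2+q\phi^2$ and $\mathcal E^*(x)=\max_{[0,x]}\mathcal E$. Since $p'\ge0$, (2.4) gives $\mathcal E'\le q'\phi^2$. Each step starts at a zero of $\phi$ and has length $1/\kappa$. So $\phi^2\le\kappa^{-2}\mathcal E^*$ at every point of $[0,b]$ where $q'\ne0$. Thus
$$\mathcal E^*(x)\le\mathcal E(0)+\kappa^{-2}\int_0^xq'\mathcal E^*\qquad(0\le x\le b).$$
Since $\int_0^bq'=j_*\kappa\le\eta\kappa^2$, Gronwall's inequality gives $\mathcal E(b)\le e^\eta\mathcal E(0)\le C$.

We have $q(b)^{1/2}\ge c\kappa$, and Lemma 8 gives (3.1) with $K\le C\kappa$ and $n=N^2$. By Lemma 7, $b$ is admissible. As $\int_0^b\phi^2p\ge c$, Lemma 9 yields
$$M(\lambda;\gamma)\ge c\kappa\ge c'\lambda^{2/(N+1)} .$$
This proves the Claim in cases 1 and 2.

### 5.3. Case 3: a single steep edge

Put $\nu=(\log\mu)/(12+\sigma)$, $\kappa=\nu^{\sigma+1}$ and $b=\delta/2$. Consider the entire function
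$$G(t)=\Big(\frac{\sinh\sqrt t}{\sqrt t}\Big)^8e^{-t^2/\nu^3}.$$
It is nonnegative on $\mathbb R$. It satisfies $G(t)\le\min(1,t^{-4})$ for $t<0$, and $G\ge c$ on $[-1,0]$.

Let $t=\nu^2(t_1+it_2)$ with $t_1\in\mathbb R$ and $|t_2|\le1$. The inequality $|\sinh z|\le|z|e^{|z|}$ gives
$$|G(t)|\le\exp\big(8\nu\sqrt{1+|t_1|}-\nu t_1^2+\nu\big)\le e^{13\nu}.$$
Cauchy's estimates and $\nu^j\le e^\nu j!$ then give, for real $x$,
$$|\partial_x^j\,G(\kappa(x-b))|\le e^{13\nu}j!\,\nu^{(\sigma-1)j}\le e^{(12+\sigma)\nu}j!^\sigma=\mu\,j!^\sigma .$$

Fix $\zeta\in C_c^\infty((0,\delta);[0,1])$ equal to $1$ near $b$, with $|\zeta^{(j)}|\le Cj!^\sigma$. Put
$$\gamma=\gamma_0+\frac{\kappa^3}{4\mu^2}\,\zeta(x)\,G(\kappa(x-b)).$$
By Leibniz's rule, $\|\gamma-\gamma_0\|_\sigma\le C\kappa^3/\mu\to0$. So for large $\mu$ we have $\gamma\in U$ and $p(b)\le2p(0)$. The function $q_0=\mu^2(V_\gamma(0)-V_\gamma)$ satisfies $q_0(b)\ge c\kappa^2$ and
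$$\int_0^b(b-x)q_0=\frac12\int_0^b(b-x)^2q_0'\le\frac18\int_{-\infty}^0t^2G(t)\,dt\le\frac16 .$$

Take $\lambda\asymp\mu$ from Lemma 10. We have $\|V_\gamma^{(N)}\|_{L^1(\Omega)}\le C^{N+1}N!^\sigma$, uniformly in $\mu$ and $N$. So Lemma 8 with $N=\lceil\log\mu\rceil$ gives (3.1) with $K+n\le C\kappa$. By Lemma 7, $b$ is admissible. Lemma 10 now gives
$$M(\lambda;\gamma)\ge c\kappa\ge c'(\log\lambda)^{\sigma+1}.$$
This proves the Claim in case 3, and with it Theorem 2. ∎

## 6. Proofs of Theorem 3 and Proposition 4

### 6.1. Upper bounds in Theorem 3

By (3.5), it suffices to treat the main range. When $q>0$ everywhere we take $x_\pm=0$. Put
$$t=(2\log\lambda)^{-1/\alpha},\qquad K=t^{-1-\alpha},$$
so that $w(a+t)=\lambda^{-2}$.

We first prove (3.1) with this $K$ and $n=1$. For small $y=x-a>0$,
$$w'=\alpha y^{-\alpha-1}w,\qquad w''=\big(\alpha y^{-\alpha-1}-(\alpha+1)y^{-1}\big)w'\ge0 .$$
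On the rest of $[a,r_1]$, $w'$ is bounded below and $w''$ is bounded. Hence $\int_0^x|w''|\le Cw'(x)$ on $[0,r_1]$. Since $q'=\mu^2w'$, this gives $\Phi\le Cq'$.

The same formulas give $|w''|\le CKw'$ on $[a+t,r_1]$. They also give $\lambda^2|w''|\le CK^2$ on $[0,a+t]$, because $y^{-2\alpha-2}w$ is increasing for small $y$. Thus $|q''|\le CK(q'+K^3)$ on $[0,r_1]$.

It follows that $q'+K^3$ varies by at most a bounded factor on $[x-\varrho,x]$, where $\varrho=\min(1/K,\,x-x_+)$. Integrating over that interval gives $\varrho\,q'(x)\le C(q(x)+K^2)$. Together with $\Phi\le Cq'$, this is (3.1).

Now (3.3) gives $M_r(\lambda)\le CK$, which is the upper bound for $a>0$.

Let $a=0$ and $S=\{|q|\le\lambda\}$. We claim that $|S|\le Ct$. If $S$ is nonempty, then $\mu\ge c\lambda$, and $S\subset\Omega$. For $4^{1/\alpha}t\le|x|\le r_1$ we have $|w'|\ge\lambda^{-1/2}$, hence $|q'|\ge c\lambda^{3/2}$. Therefore $|S|\le Ct+C\lambda^{-1/2}\le Ct$.

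Take $b$ as in §3.1. For $x_++t<x<b$ we have $0\le q\le(K+1/t)^2\le\lambda$, so $b-x_+\le Ct$. Using (3.2) and $Kt\ge1$, we get
$$s\le Ct,\qquad \Gamma\le CKt,\qquad \tau\le|S|/K+C\lambda^{-1/2}\le Ct^2 .$$
By the monotonicity of $q$ on each side of $0$, every point of $F\cap S$ lies within $Ct$ of $x_-$ or $x_+$. Apply (2.9) on $F\cap S$ and (2.8) elsewhere. This gives
$$\|u\|_r^2\le C(t^2+\lambda^{-1})H\le CKt^3\big(\|f\|\|u\|_r+t^2\|f\|^2\big).$$
Hence $M_r(\lambda)\le CKt^3\le C(\log\lambda)^{1-2/\alpha}$.

### 6.2. Lower bounds in Theorem 3

For a large mode $\mu$, define $b=a+y$ and $\kappa$ by
$$\alpha y^{-\alpha-1}=2\mu\,w(b)^{1/2}=2\kappa ,$$
with $y>0$ small. Then $y^{-\alpha}\sim2\log\mu$, and $p(b)\le2p(0)$ for large $\mu$. On $(a,b]$ we have $(\log w)'\ge2\kappa$. So $q_0=\mu^2w\le\kappa^2e^{-2\kappa(b-x)}$ on $[0,b]$, and $\int_0^b(b-x)q_0\le\frac14$.

Take $\lambda\asymp\mu$ from Lemma 10. Then $y\asymp t$, $\kappa\asymp K$ and $\kappa b\to\infty$. By §6.1 and Lemma 7, $b$ is admissible. Lemma 10 gives
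$$M_r(\lambda)\ge cb^3\kappa\asymp(\log\lambda)^\beta$$
in both cases. ∎

### 6.3. Proof of Proposition 4

Put $q=z-\mu^2V$ and $f=Lu$. On $\Omega$ we have $p\asymp1$. Let $F$ be the interval $\{q\le0\}\cap\Omega$, or a maximum point of $V|_\Omega$ if that set is empty.

Apply (2.5) inward from the ends of $\Omega$, where $u$ vanishes. This gives $\mathcal E\le C\|f\|^2$ on $\Omega\setminus F$, and hence also $|u|\le C\|f\|$ there. Integrating $p\bar u\,Lu$ over $F$ and adding the bound on $\Omega\setminus F$, we obtain
$$\int_\Omega(|u'|^2+|q||u|^2)p\le C\|f\|^2+\|f\|\|u\| .$$
By Poincaré's inequality, the left side and $\|u\|_\infty^2$ are both at most $C\|f\|^2$. This proves the first assertion. It also gives
$$\|u\|^2\le C\big(\mu^{-1}+|\{x\in\Omega:|q|\le\mu\}|\big)\|f\|^2 .$$
The set $\{x\in\Omega:|q|\le\mu\}$ is a union of at most two intervals, and on each of them $V$ oscillates by at most $2/\mu$. If $V$ is constant on no interval, compactness shows that their lengths tend to $0$ as $\mu\to\infty$, uniformly in $z$. ∎

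## References

[B] N. Burq, *Lower bounds for shape resonances widths of long range Schrödinger operators*, Amer. J. Math. 124 (2002).

[C] H. Christianson, *High-frequency resolvent estimates on asymptotically Euclidean warped products*, arXiv:1303.6172.

[CD] T. J. Christiansen and K. Datchev, *Resolvent estimates on asymptotically cylindrical manifolds and on the half line*, arXiv:1705.08969.

[CDS] F. Colombini, E. De Giorgi and S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa (4) 6 (1979).

[CMe] H. Christianson and J. Metcalfe, *Sharp local smoothing for manifolds with smooth inflection transmission*, arXiv:1303.3309.

[CMu] H. Christianson and D. Muckerman, *Local smoothing estimates near a trapped set with infinitely many connected components*, arXiv:1412.6389.

[CN] H. Christianson and D. Nowak, *Local smoothing for the Schrödinger equation on a multi-warped product manifold with inflection-transmission trapping*, arXiv:2005.13591.

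[CV] F. Cardoso and G. Vodev, *Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds II*, Ann. Henri Poincaré 3 (2002).

[CW] H. Christianson and J. Wunsch, *Local smoothing for the Schrödinger equation with a prescribed loss*, Amer. J. Math. 135 (2013).

[DDZ] K. Datchev, S. Dyatlov and M. Zworski, *Resonances and lower resolvent bounds*, arXiv:1402.0604.

[GG] M. Ghisi and M. Gobbino, *Residual pathologies*, arXiv:1908.09496; *Finite vs infinite derivative loss for abstract wave equations with singular time-dependent propagation speed*, arXiv:2004.11704.

[HST] E. Hille, G. Szegő and J. D. Tamarkin, *On some generalizations of a theorem of A. Markoff*, Duke Math. J. 3 (1937), 729–739.

[O] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974.
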